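\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title{A Sharp Uniqueness Threshold for the Unregularised Hibler Momentum
Equation with Time-Dependent Ice Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\hD}{\hat{\mathcal D}}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\:\mathrm d}
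\renewcommand\div{\operatorname{div}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}
\maketitle

\begin{abstract}
We consider Hibler's sea-ice momentum equation without regularisation, for a
prescribed mass and a prescribed ice strength $P(x,t)$ that may vanish. Weak
solutions are known to exist for continuous $P$ and to be unique for
time-independent $P$. We show that uniqueness fails in general. For constant
mass we construct a strength that is smooth in time, H\"older continuous in
space with every exponent below one, and satisfies $\nabla P\in L^p$ for all
$p<3/2$, for which one smooth initial velocity has uncountably many solutions
with exact energy balance. Conversely, for mass bounded below and piecewise
smooth domains, $\nabla P\in L^{3/2}$ implies uniqueness, with continuity as the
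only requirement in time. These conditions are needed only near points where
strength builds up from zero. In particular, none of them is needed for
Hibler's strength law with continuous concentration. In all these uniqueness
cases we also obtain an admissible stress, the flow rule and stability.
\end{abstract}

\section{Introduction}
In Hibler's model \cite{H79}, sea ice is a plastic continuum whose stress is
confined to an ellipse. The size of the ellipse is the ice strength $P$. The
stress law is singular at zero strain rate and degenerates where $P$ vanishes.

Much of the analysis concerns regularised laws. Strong solutions of coupled
systems are constructed in \cite{BDHH22,LTT22}, and weak solutions of the
momentum equation with strain-rate cut-offs in \cite{DD25}. For the
unregularised law with constant coefficients, Denk, Gmeineder and Hieber
\cite{DGH25} obtained variational solutions, and Kukavica and Lin \cite{KL26}
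proved local well-posedness for smooth data whose strain rate has no zeros.

The closest work is that of Schneider \cite{S26}. There the mass $m$ and the
continuous strength $P$ are given, depend on time and may vanish, and $m$ obeys
a one-sided growth condition. The main theorem of \cite{S26} gives existence of
weak variational solutions, and uniqueness if $P$ does not depend on time.
Uniqueness for time-dependent $P$ and a formulation with stress and flow rule
are left open.

We address both questions in Theorem \ref{th:main}. For general continuous $P$
the answer is negative. For constant mass on a piecewise $C^2$ domain,
\[
 \nabla P\in L^p(\Omega\times(0,T))\ \text{ guarantees uniqueness if and only
 if }\ p\geq\tfrac32 .
\]
Likewise, spatial Lipschitz continuity suffices and no smaller H\"older
exponent does. The positive result is local. Its hypotheses concern only a
closed subset $\Rr$ of $\{P=0\}$ on which strength builds up, and away from
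$\Rr$ the mass may degenerate as in \cite{S26}. The set $\Rr$ is empty for
time-independent $P$, for positive $P$, and for Hibler's strength law with
continuous concentration.

For uniqueness we keep the comparison argument of \cite{S26}, which is related
to \cite{E25}, and construct new test functions for it. Away from $\Rr$ they
are backward time averages. Near $\Rr$ they are mass-weighted local projections
onto rigid motions. Projections of this kind are used in the trace theory of
\cite{BDG20}, and we estimate them by a commutator argument as in \cite{DL89}.
Spatial smoothing as a substitute for time regularity of the coefficients
appears in \cite{BGS21}. We express the flow rule as an energy balance, as is
customary in perfect plasticity \cite{DDM06}.

The counterexample sends the kinetic energy of a shear flow to zero length
scale in finite time and then runs the process backwards. This scheme is that
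of Depauw's example for the transport equation \cite{D03}. The difficulty here
is to do so with a dissipative stress law. We use thin compressed floes,
separated by cracks, which pass energy to the next scale almost without loss.

\section{Model}
Write $Q_t:=\Omega\times(0,t)$ with $\Omega\subset\R^2$. The velocity $u$ and
the stress $\sigma$, with values in the space $\mathbb S$ of symmetric
$2\times2$ matrices, are to satisfy
\begin{align}\label{eq:model}
 \begin{split}
 &m\partial_tu+\B(u)=\div\sigma+f,\qquad
 \eps(u)\in\mathcal N_{\K(P)}(\sigma)\qquad\text{in }Q_T,\\
 &u=0\text{ on }\Gamma_D,\qquad\sigma\nu=0\text{ on }\Gamma_N,\qquad u(0)=u_0 .
 \end{split}
\end{align}
Here $\eps(u)$ is the symmetric gradient, $\nu$ is the outer normal and
$\mathcal N$ is the normal cone. The operators $\nabla$, $\eps$, $\div$ are
spatial, and $\odot$ is the symmetrised tensor product. Coriolis force and
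ocean drag are collected in
\[
 \B(v):=mf_c\,e_3\times v+c_o|v-u_o|(v-u_o).
\]
With $\tau_I:=\frac12\tr\tau$, $\tau_{II}:=|\dev\tau|/\sqrt2$ and the axis
ratio $e=2$, the yield set is
\[
 \K(P):=\{\tau\in\mathbb S:(\tau_I+P/2)^2+e^2\tau_{II}^2\leq P^2/4\}=P\K(1).
\]
It is convex, contains $0$, and lies in a ball of radius $c_\K P$ about $0$.
Its support function $D(P,\xi):=\sup_{\tau\in\K(P)}\tau:\xi$ is therefore
linear in $P$ and sublinear in $\xi$, with $0\leq D(P,\xi)\leq c_\K P|\xi|$.
Hibler's law expresses the coefficients through the thickness $h$ and the
concentration $A$,
\begin{align}\label{eq:law}
 m=\rho_ih,\qquad P=P^*h\exp(-C(1-A)).
\end{align}
As in \cite{S26}, we treat $m$ and $P$ as data and do not assume
\eqref{eq:law} unless we say so.

\section{Assumptions}
The following hypotheses are those of \cite{S26} and hold throughout.
\begin{assumption}\label{ass:A}\leavevmode
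\begin{enumerate}
 \item[(A1)] $\Omega$ is a bounded Lipschitz domain. The sets
 $\Gamma_D,\Gamma_N\subset\partial\Omega$ are disjoint, relatively open,
 possibly empty, and cover $\partial\Omega$ up to a set of length zero.
 \item[(A2)] $c_o>0$, $f_c\in L^\infty(\Omega)$, $f\in L^{3/2}(Q_T)^2$,
 $u_o\in L^3(Q_T)^2$ and $\sqrt{m(0)}u_0\in L^2(\Omega)^2$.
 \item[(A3)] $0\leq P\in C(\overline{Q_T})$, $0\leq m\in L^\infty(Q_T)$,
 $\partial_tm\in L^3(Q_T)$, and $\partial_tm\leq\lambda(t)m$ for some
 $0\leq\lambda\in L^1(0,T)$.
\end{enumerate}
\end{assumption}
We put
\[
 \rho(t):=\exp\Big(-\int_0^t\lambda\Big),\qquad a:=\rho m,\qquad
 \hat P:=\rho P,\qquad \|v\|_{a(t)}^2:=\int_\Omega a(t)|v|^2 .
\]
Then $\partial_ta\leq0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$
and use the test spaces
\[
 X:=\{v\in W^{1,3}(\Omega)^2:v_{|\Gamma_D}=0\},\qquad \X:=W^{1,3}(0,T;X).
\]
The map $\B:L^3(Q_T)^2\to L^{3/2}(Q_T)^2$ is continuous, and by
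\cite[Lemma 5.1]{S26}
\begin{align}\label{eq:mono}
 (\B(v)-\B(w))\cdot(v-w)\geq\tfrac{c_o}2|v-w|^3 .
\end{align}

\begin{definition}
A point of $\overline{Q_T}$ is \emph{tame} if for every $\eta>0$ it has a
relative neighbourhood in which
\[
 P(x,t)\leq(1+\eta)P(x,s)\qquad\text{for all }(x,s),(x,t)\text{ with }s\leq t .
\]
The \emph{build-up set} $\Rr$ is the closure of the set of points that are not
tame.
\end{definition}
Points with $P>0$ are tame, so $\Rr$ is a compact subset of $\{P=0\}$.

\begin{assumption}\label{ass:B}
There is a relatively open set $\Oo$ with $\Rr\subset\Oo\subset\overline{Q_T}$
such that:
\begin{enumerate}
 \item[(B1)] $\nabla P\in L^{3/2}(\Oo\cap Q_T)^2$.
 \item[(B2)] There is $C_m$ such that, for a.e.\ $t$ and all discs
 $B\subset\Omega$ with $B\times\{t\}\subset\Oo$,
 $\|m(t)\|_{L^\infty(B)}\leq C_m|B|^{-1}\int_Bm(t)$.
 \item[(B3)] There is $\tilde\nu\in W^{1,3/2}(\Omega)^2$ whose trace equals
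 $\nu$ at a.e.\ $x\in\Gamma_N$ for which $(x,t)\in\Oo$ for some $t$.
\end{enumerate}
\end{assumption}
If $\Rr=\emptyset$, the assumption holds with $\Oo=\emptyset$. Condition (B2)
holds if $m$ is bounded away from zero on $\Oo$, and it also allows zeros such
as $|x-x_0|^\gamma$, $\gamma>0$. Condition (B3) is void if
$\Gamma_N=\emptyset$. It holds if $\partial\Omega$ is piecewise $C^2$, because
piecewise Lipschitz functions with finitely many jumps belong to the trace
space $W^{1/3,3/2}(\partial\Omega)$.

\section{Dissipation function}
Let $0\leq q\in C(\overline{Q_T})$ and let $I\subset(0,T)$ be an interval. We
denote by $\Sigma_I[q]$ the set of $\tau\in L^\infty(\Omega\times I;\mathbb S)$
with $\tau\in\K(q)$ a.e., $\div\tau\in L^{3/2}(\Omega\times I)^2$, and
$\int_\Omega\tau:\eps(v)=-\int_\Omega v\cdot\div\tau$ for a.e.\ $t$ and all
$v\in X$. For $w\in L^3(\Omega\times I)^2$ let
\[
 \D_I[q](w):=\sup_{\tau\in\Sigma_I[q]}
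 \Big(-\int_{\Omega\times I}w\cdot\div\tau\Big)\in[0,\infty].
\]
We omit $I$ if $I=(0,T)$, and write $\hD_I:=\D_I[\hat P]$. By
\cite[Lemma 9.2]{S26} this is the space-time functional of that paper. It is
sublinear and lower semicontinuous in $w$, and monotone and positively
homogeneous in $q$. By \cite[Lemma 7.2]{S26},
\begin{align}\label{eq:smooth}
 \D[q](v)=\int_{Q_T}D(q,\eps(v))\qquad\text{for }v\in\X .
\end{align}

\begin{lemma}\label{lem:add}
Let $w\in L^3(Q_T)^2$. Then $\D_I[q](w)$ is countably additive in $I$. If
$\D[P](w)<\infty$, then $G(t):=\D_{(0,t)}[P](w)$ is continuous and
$\hD_{(0,t)}(w)=\int_0^t\rho\dd G$.
\end{lemma}
\begin{proof}
Stresses can be restricted and concatenated in time, which gives finite
additivity. Countable additivity follows since $w\cdot\div\tau$ is integrable
for each $\tau$. A stress that attains the supremum up to $\eta$ on $(0,T)$
does so on every subinterval. Hence $G$ is a uniform limit of continuous
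functions. Finally, $\hD_I(w)$ lies between $\inf_I\rho\,\D_I[P](w)$ and
$\sup_I\rho\,\D_I[P](w)$, and we pass to Riemann--Stieltjes sums.
\end{proof}

The next lemma is the argument of \cite[Lemma 7.4]{S26}. We repeat it because
it is stated there for time-independent $P$.

\begin{lemma}\label{lem:HB}
\begin{enumerate}
 \item[(a)] If $\ell$ is linear on $\X$ and $\ell\leq\hD$, then
 $\ell(v)=\int_{Q_T}\tau:\eps(v)$ for some $\tau\in L^\infty(Q_T;\mathbb S)$
 with $\tau\in\K(\hat P)$ a.e.
 \item[(b)] If $\hD(w)<\infty$, there are $w_n\in\X$ with $w_n\to w$ in
 $L^3(Q_T)^2$ and $\hD(w_n)\to\hD(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:smooth}, $\ell(v)$ depends only on $\eps(v)$. The Hahn--Banach
theorem extends $\ell$ to a functional on $L^1(Q_T;\mathbb S)$ dominated by
$\xi\mapsto\int D(\hat P,\xi)$. Its representative $\tau$ satisfies
$\tau:\xi\leq D(\hat P,\xi)$ a.e.\ for all $\xi\in\mathbb S$, that is,
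$\tau\in\K(\hat P)$.

(b) Let $F=\hD$ on $\X$ and $F=\infty$ elsewhere in $L^3(Q_T)^2$. By (a), the
continuous linear minorants of $F$ are exactly the fields $-\div\tau$ with
$\tau\in\Sigma[\hat P]$. As $F$ is sublinear, its lower semicontinuous envelope
is their supremum, which is $\hD$.
\end{proof}

\subsection{The region of small strength}
Under Assumption \ref{ass:B}, fix $\zeta\in C_c^\infty(\R^3;[0,1])$ with
$\zeta=1$ near $\Rr$ and $\supp\zeta\cap\overline{Q_T}\subset\Oo$. Let
\[
 q_\delta:=\zeta\min(\hat P,\delta),\qquad\delta>0 .
\]
We have $|\nabla q_\delta|\leq\delta|\nabla\zeta|
+\zeta\mathbf 1_{\{0<\hat P<\delta\}}|\nabla\hat P|$. So by (B1),
\begin{align}\label{eq:qdelta}
 q_\delta\to0\quad\text{uniformly and in }L^{3/2}(0,T;W^{1,3/2}(\Omega))
 \quad\text{as }\delta\to0 .
\end{align}

\begin{lemma}\label{lem:small}
Under Assumption \ref{ass:B}, every sequence as in Lemma \ref{lem:HB}(b)
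satisfies
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\|\eps(q_\delta w_n)\|_{L^1(Q_T)}=0 .
\]
\end{lemma}
\begin{proof}
Step 1: Let $\tau\in\Sigma[\hat P]$ and
$\vartheta_\delta:=\zeta\delta/\max(\hat P,\delta)$, so that
$\vartheta_\delta\hat P=q_\delta$. For a.e.\ $t$ we have
$\vartheta_\delta(t)\in W^{1,3/2}\cap L^\infty$. Approximating it by smooth
functions in the Green identity shows that
$(1-\vartheta_\delta)\tau\in\Sigma[\hat P-q_\delta]$ and
$\div(\vartheta_\delta\tau)=\vartheta_\delta\div\tau+\tau\nabla\vartheta_\delta$.
By dominated convergence,
\[
 |\tau\nabla\vartheta_\delta|\leq c_\K\Big(\delta|\nabla\zeta|
 +\zeta\frac{\delta}{\hat P}\mathbf 1_{\{\hat P>\delta\}}|\nabla\hat P|\Big)
 \to0\quad\text{in }L^{3/2}(Q_T),
\]
and $\vartheta_\delta\div\tau$ converges in $L^{3/2}$. Thus
$\div(\vartheta_\delta\tau)$ converges in $L^{3/2}$. The limit is zero because
$\vartheta_\delta\tau\to0$ uniformly. As $\tau$ was arbitrary,
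$\D[\hat P-q_\delta](w)\to\hD(w)$. By \eqref{eq:smooth} and lower
semicontinuity,
\begin{align}\label{eq:smallD}
 \limsup_n\int_{Q_T}D(q_\delta,\eps(w_n))
 \leq\hD(w)-\D[\hat P-q_\delta](w)\to0\quad\text{as }\delta\to0 .
\end{align}

Step 2: The function $D(1,\cdot)$ is not coercive, and we compensate by a
safe-load field. After replacing $\tilde\nu$ by $\tilde\nu/\max(1,|\tilde\nu|)$,
set $\tau^0:=s(\tilde\nu\otimes\tilde\nu-\mathrm I)$. Then
$\tau^0_I\in[-s,-s/2]$ and $\tau^0_{II}\leq s/2$. For a small fixed $s>0$ the
values of $\tau^0$ therefore lie in a compact subset of the interior of
$\K(1)$. Hence $c|\xi|\leq D(1,\xi)-\tau^0:\xi$ for some $c>0$. On $\Gamma_N$
we have $q_\delta\tau^0\nu=0$ by (B3), and on $\Gamma_D$ we have $w_n=0$.
Integration by parts gives
\[
 c\int_{Q_T}q_\delta|\eps(w_n)|\leq\int_{Q_T}D(q_\delta,\eps(w_n))
 +\int_{Q_T}w_n\cdot\div(q_\delta\tau^0).
\]
By \eqref{eq:qdelta}, $\div(q_\delta\tau^0)\to0$ in $L^{3/2}(Q_T)$. The claim
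now follows from \eqref{eq:smallD}, \eqref{eq:qdelta} and
$|\eps(q_\delta w_n)|\leq q_\delta|\eps(w_n)|+|\nabla q_\delta||w_n|$.
\end{proof}

\section{Approximation of fields with finite dissipation}
For $w\in L^3(Q_T)^2$ and $v\in W^{1,3}(0,T;L^3(\Omega)^2)$, the time term of
the weak formulation is
\[
 \Hh_w(v):=\int_{Q_T}a\,\partial_tv\cdot(v-w)+\tfrac12\|v(0)-u_0\|_{a(0)}^2 .
\]
It is continuous in $v$. It can be localised as follows.

\begin{lemma}\label{lem:glue}
Let finitely many smooth $\psi_k\geq0$ sum to one on $Q_T$, let
$z_k\in W^{1,3}(0,T;L^3(\Omega)^2)$, and put $z=\sum_k\psi_kz_k$. Then
\begin{align*}
 \Hh_w(z)\leq\sum_k\Big[&\int_{Q_T}a\psi_k\,\partial_tz_k\cdot(z_k-w)
 +\frac12\int_{Q_T}a|\partial_t\psi_k||z_k-w|^2\\
 &+\frac12\int_\Omega a(0)\psi_k(0)|z_k(0)-u_0|^2\Big].
\end{align*}
\end{lemma}
\begin{proof}
The variance $Y:=\sum_k\psi_k|z_k-c|^2-|z-c|^2$ is non-negative and does not
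depend on $c\in\R^2$. Differentiate with $c$ fixed and then set $c=w(x,t)$:
\[
 \partial_tz\cdot(z-w)=\sum_k\psi_k\,\partial_tz_k\cdot(z_k-w)
 +\tfrac12\sum_k\partial_t\psi_k|z_k-w|^2-\tfrac12\partial_tY .
\]
Since $\partial_ta\leq0$, we have
$-\int_{Q_T}a\,\partial_tY\leq\int_\Omega a(0)Y(0)$. It remains to evaluate
$Y(0)$ with $c=u_0(x)$.
\end{proof}

For the spatial smoothing, choose $\phi\in C^\infty(\R^2)$ positive on the open
unit disc and zero elsewhere, with $\sum_{i\in\mathbb Z^2}\phi(\cdot-i)=1$. For
$r>0$ let
\[
 x_i:=ri,\qquad B_i:=B_r(x_i),\qquad\phi_i(x):=\phi(x/r-i).
\]
Only indices with $B_i\cap\Omega\neq\emptyset$ are used. A rigid motion is a
field $x\mapsto c+c'x^\perp$. If $\bar B_i\not\subset\Omega$, put
$\Pi_i(t):=0$. Otherwise let $\Pi_i(t)$ be the orthogonal projection onto the
rigid motions in $L^2(B_i,\phi_i\omega_i\dd x)^2$, where
\[
 \omega_i:=\begin{cases}
 m(t)&\text{if }\bar B_i\times\{t\}\subset\Oo\text{ and }\int_{B_i}m(t)>0,\\
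 1&\text{otherwise.}\end{cases}
\]
Set $T_rv:=\sum_i\phi_i\Pi_iv$. The two estimates we need for these operators
are proved in Lemma \ref{lem:proj} in the appendix.

\begin{lemma}[Recovery]\label{lem:rec}
Under Assumption \ref{ass:B}, for every $w\in L^3(Q_T)^2$ with $\hD(w)<\infty$
there are $z_n\in\X$ such that
\[
 z_n\to w\text{ in }L^3(Q_T)^2,\qquad\hD(z_n)\to\hD(w),\qquad
 \limsup_n\Hh_w(z_n)\leq0 .
\]
\end{lemma}
\begin{proof}
Take $w_n$ from Lemma \ref{lem:HB}(b). For fixed $r$, the map $T_r$ is bounded
from $L^3(Q_T)^2$ to $L^3(0,T;X)$. We apply Lemma \ref{lem:proj}(b) to
$w_n(t)$, integrate in time and let $n\to\infty$. By Lemma \ref{lem:small} and
\eqref{eq:qdelta},
\begin{align}\label{eq:omega}
 \int_{Q_T}q_\delta|\eps(T_rw)|\leq\omega(\delta)\quad\text{for all small }r,
 \qquad\text{where }\lim_{\delta\to0}\omega(\delta)=0 .
\end{align}

Step 1: Fix $\delta>0$ and $b\in C_c^\infty(\Omega)^2$. Choose
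$\theta\in C_c^\infty(\R^3;[0,1])$ equal to $1$ near $\Rr$, such that $\zeta=1$
and $\hat P<\delta$ on a relative neighbourhood of
$\supp\theta\cap\overline{Q_T}$. If $\Rr=\emptyset$, take $\theta=0$. Set
\[
 \theta_i(t):=\theta(x_i,t),\qquad\theta^r:=\sum_i\phi_i\theta_i .
\]
For small $r$ we have $\theta^r=1$ near $\Rr$, $\theta^r\hat P\leq q_\delta$,
and $|\theta_i-\theta^r|\leq Cr$ on $B_i\cap\Omega$. Moreover,
$\bar B_i\times\{t\}\subset\Oo$ whenever $\bar B_i\subset\Omega$ and
$\theta_i(t)\neq0$, and $b(x_i)=0$ whenever $\bar B_i\not\subset\Omega$. In
this proof $C$ may depend on $\theta$ and $b$, but not on $r$, $h$ or $n$.

Extend $w$ and $w_n$ by $b$ to negative times, and write
$g^h(t):=\frac1h\int_{t-h}^tg$. Let $y_i$ be the solution, with values in the
rigid motions, of
\[
 h\,\partial_ty_i+y_i=\Pi_iw,\qquad y_i(0)=b(x_i).
\]
Then $y_i=0$ if $\bar B_i\not\subset\Omega$, so
\[
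 z:=(1-\theta^r)\,w_n^h+\sum_i\phi_i\theta_i\,y_i\in\X .
\]
Let $\Lim$ stand for $\limsup_{r\to0}\limsup_{h\to0}\limsup_{n\to\infty}$. As
$n\to\infty$, $w_n^h\to w^h$ in $W^{1,3}(0,T;L^3)$. As $h\to0$, $w^h\to w$ and
$y_i\to\Pi_iw$ in $L^3(Q_T)$. Lemma \ref{lem:proj}(a) then gives
\begin{align}\label{eq:L3}
 \Lim\Big(\|w_n^h-w\|_{L^3(Q_T)}^3
 +\sum_i\int_0^T\!\!\int_{B_i\cap\Omega}|y_i-w|^3\Big)=0 .
\end{align}
In particular $\Lim\|z-w\|_{L^3(Q_T)}=0$.

Step 2: We estimate the dissipation. From $\eps(y_i)=0$ and
$\sum_i\nabla\phi_i=0$ we get
\[
 \eps(z)=(1-\theta^r)\eps(w_n^h)+\theta^r\eps\Big(\sum_i\phi_iy_i\Big)
 +\sum_i(\theta_i-\theta^r)(y_i-w_n^h)\odot\nabla\phi_i .
\]
The last sum is bounded by $C\sum_i\mathbf 1_{B_i}|y_i-w_n^h|$, which vanishes
in $L^1$ under $\Lim$ by \eqref{eq:L3}. The second term contributes at most
$c_\K\omega(\delta)$ to $\Lim\hD(z)$, by \eqref{eq:omega}.

The support of $1-\theta^r$ in $\overline{Q_T}$ is a compact set of tame
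points, and $\rho$ is non-increasing. So for given $\eta>0$ and small $h$, we
have $\hat P(x,t)\leq(1+\eta)\hat P(x,s)$ for $(x,t)$ in this support and
$\max(0,t-h)\leq s\leq t$. Jensen's inequality and Fubini's theorem yield
\[
 \int_{Q_T}(1-\theta^r)D(\hat P,\eps(w_n^h))\leq(1+\eta)\hD(w_n)+Ch .
\]
Altogether $\Lim\hD(z)\leq\hD(w)+c_\K\omega(\delta)$.

Step 3: We estimate the time term. Let $n\to\infty$ and apply Lemma
\ref{lem:glue} to the partition of unity formed by $1-\theta^r$ and the
$\phi_i\theta_i$. The terms with time derivatives of the partition vanish in
the limit by \eqref{eq:L3}. The initial terms tend to
$\frac12\|b-u_0\|^2_{a(0)}$ as $r\to0$.

Since $\partial_ty_i$ is a rigid motion, the definition of $\Pi_i$ gives, for
a.e.\ $t$,
\[
 \theta_i\int_\Omega a\phi_i\,\partial_ty_i\cdot(y_i-w)
 =\theta_i\int_\Omega a\phi_i\,\partial_ty_i\cdot(y_i-\Pi_iw)
 =-h\theta_i\int_\Omega a\phi_i|\partial_ty_i|^2\leq0 .
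\]
For the time average, put $Y_h:=(|w|^2)^h-|w^h|^2\geq0$. Then $Y_h(0)=0$, and
$Y_h\to0$ in $L^1(Q_T)$ as $h\to0$. Also
\[
 \partial_tw^h\cdot(w^h-w)=-\tfrac12\partial_tY_h-\tfrac1{2h}|w(t)-w(t-h)|^2 .
\]
Integrating by parts and using $\partial_ta\leq0$, we obtain
\[
 \int_{Q_T}a(1-\theta^r)\,\partial_tw^h\cdot(w^h-w)\leq C\int_{Q_T}Y_h\to0 .
\]
Thus $\Lim\Hh_w(z)\leq\frac12\|b-u_0\|_{a(0)}^2$.

Step 4: Both $\omega(\delta)$ and $\|b-u_0\|_{a(0)}$ can be made arbitrarily
small. A diagonal sequence has the asserted properties, because $\hD$ is lower
semicontinuous.
\end{proof}

\section{Main result}
We first recall \cite[Definition 7.1]{S26}.

\begin{definition}\label{def:weak}
A \emph{weak solution} is a field $u\in L^3(Q_T)^2$ with
$\sqrt mu\in L^\infty(0,T;L^2)$ and $\D[P](u)<\infty$ such that
\begin{align}\label{eq:weak}
 \Hh_u(v)+\hD(v)-\hD(u)+\int_{Q_T}\rho\,(\B(v)-f)\cdot(v-u)\geq0
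\end{align}
for all $v\in C^1([0,T];X)$ or, equivalently by density, all $v\in\X$.
\end{definition}
By \cite[Theorem 7.3(a)]{S26}, a weak solution exists under Assumption
\ref{ass:A}. The second notion involves the stress and does not refer to
$\lambda$.

\begin{definition}\label{def:stress}
A \emph{stress solution} is a pair $(u,\sigma)$ with $u\in L^3(Q_T)^2$,
$\D[P](u)<\infty$ and $\sigma\in\K(P)$ a.e., where $u(t)$ is defined for every
$t$ with $\|\sqrt{m(t)}u(t)\|_2$ bounded, and the following two identities
hold. For all $t\in[0,T]$ and $v\in\X$,
\begin{align}\label{eq:M}
 \begin{split}
 &\int_\Omega m(t)u(t)\cdot v(t)-\int_\Omega m(0)u_0\cdot v(0)\\
 &\qquad=\int_{Q_t}u\cdot\partial_t(mv)-\sigma:\eps(v)+(f-\B(u))\cdot v .
 \end{split}
\end{align}
For $t=T$ and for a.e.\ $t$,
\begin{align}\label{eq:E}
 \begin{split}
 &\tfrac12\|\sqrt{m(t)}u(t)\|_2^2+\D_{(0,t)}[P](u)\\
 &\qquad=\tfrac12\|\sqrt{m(0)}u_0\|_2^2
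 +\int_{Q_t}\tfrac12\partial_tm\,|u|^2+(f-\B(u))\cdot u .
 \end{split}
\end{align}
\end{definition}
If $u\in\X$, then \eqref{eq:M} turns \eqref{eq:E} into
$\sigma:\eps(u)=D(P,\eps(u))$ a.e., which is the flow rule in
\eqref{eq:model}.

We need weighted forms of these identities. Let $g:=\rho(f-\B(u))$ and
\[
 \E_t(w):=\tfrac12\|w(t)\|_{a(t)}^2+\tfrac12\int_{Q_t}|\partial_ta||w|^2,
 \qquad\E:=\E_T .
\]
The product rule with $\rho$ and Lemma \ref{lem:add} transform \eqref{eq:M} and
\eqref{eq:E}, at the times at which they hold, into
\begin{align}
 \int_\Omega a(t)u(t)\cdot v(t)-\int_\Omega a(0)u_0\cdot v(0)
 &=\int_{Q_t}u\cdot\partial_t(av)-\rho\sigma:\eps(v)+g\cdot v,\label{eq:Mw}\\
 \E_t(u)+\hD_{(0,t)}(u)&=\tfrac12\|u_0\|_{a(0)}^2+\int_{Q_t}g\cdot u .
 \label{eq:Ew}
\end{align}
Multiplication by $1/\rho$ reverses this if the weighted identities hold for
all $t$. Finally, let
\[
 \J_u(v):=\Hh_u(v)+\hD(v)-\hD(u)-\int_{Q_T}g\cdot(v-u).
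\]

\begin{lemma}\label{lem:rel}
Let $u\in L^3(Q_T)^2$ with $\sqrt mu\in L^\infty(0,T;L^2)$, let
$\sigma\in\K(P)$ a.e., and suppose that \eqref{eq:Mw} and \eqref{eq:Ew} hold at
$t=T$. Then for all $v\in\X$
\begin{align}\label{eq:rel}
 \J_u(v)=\E(v-u)+\int_{Q_T}\rho\,\big(D(P,\eps(v))-\sigma:\eps(v)\big),
\end{align}
and $u$ is a weak solution. In particular, the velocity of a stress solution is
a weak solution for every admissible $\lambda$.
\end{lemma}
\begin{proof}
Expand the square in $\E(v-u)$. Use \eqref{eq:Ew} for $\E(u)$, \eqref{eq:Mw}
for the mixed term, and
\begin{align}\label{eq:Ev}
 \E(v)=\tfrac12\|v(0)\|_{a(0)}^2+\int_{Q_T}a\,\partial_tv\cdot v .
\end{align}
This gives \eqref{eq:rel}. Hence $\J_u\geq0$, and \eqref{eq:weak} follows from
\eqref{eq:mono}.
\end{proof}

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
 \item[(a)] Under Assumptions \ref{ass:A} and \ref{ass:B} there is exactly one
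 weak solution $u$, and it does not depend on $\lambda$. It is the velocity of a
 stress solution $(u,\sigma)$, the balance \eqref{eq:E} holds for every $t$, and
 $\sqrt mu\in C([0,T];L^2(\Omega)^2)$. There are $z_n\in\X$ with $z_n\to u$ in
 $L^3(Q_T)^2$ and
 \begin{align}\label{eq:flow}
  D(P,\eps(z_n))-\sigma:\eps(z_n)\to0\quad\text{in }L^1(Q_T).
 \end{align}
 The solutions $u_1,u_2$ for data $(u_{0,1},f_1)$, $(u_{0,2},f_2)$ satisfy, for
 every $t$,
 \begin{align}\label{eq:stab}
  \begin{split}
  &\|u_1(t)-u_2(t)\|_{a(t)}^2+c_o\int_{Q_t}\rho|u_1-u_2|^3\\
  &\qquad\leq\|u_{0,1}-u_{0,2}\|_{a(0)}^2
  +2\int_{Q_t}\rho(f_1-f_2)\cdot(u_1-u_2).
  \end{split}
 \end{align}
 \item[(b)] Let $\Omega,\Gamma_D,\Gamma_N,T,c_o,f_c$ be arbitrary as in
 Assumption \ref{ass:A}, and let $m=1$, $f=u_o=0$. There are $t_*\in(0,T)$,
 $u_0\in C_c^\infty(\Omega)^2$ and $P\geq0$, smooth and positive for
 $t\neq t_*$, with
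 \[
  P\in C^\infty([0,T];C^{0,\alpha}(\bar\Omega))\ \text{ for all }\alpha<1,
  \qquad\nabla P\in L^p(Q_T)^2\ \text{ for all }p<\tfrac32,
 \]
 for which there are uncountably many stress solutions with pairwise distinct
 velocities. Each of them satisfies \eqref{eq:E} for all $t\neq t_*$. In
 particular, weak solutions are not unique.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under Assumption \ref{ass:A}, the conclusions of Theorem \ref{th:main}(a) hold
in each of the following cases.
\begin{enumerate}
 \item $P=\kappa P_0$, where $\kappa\in C(\overline{Q_T})$ is positive and $P_0$
 is non-increasing in time. This includes time-independent $P$, positive $P$,
 and Hibler's law \eqref{eq:law} with $A\in C(\overline{Q_T})$.
 \item $\nabla P\in L^{3/2}(Q_T)^2$, the mass is bounded away from zero, and
 either $\Gamma_N=\emptyset$ or $\partial\Omega$ is piecewise $C^2$.
\end{enumerate}
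In the second case, $3/2$ cannot be replaced by any smaller exponent.
\end{corollary}
\begin{proof}
In the first case every point is tame. For \eqref{eq:law}, take $P_0=a$, which
is continuous because $P$ and $A$ are. In the second case take
$\Oo=\overline{Q_T}$. The last claim is Theorem \ref{th:main}(b).
\end{proof}

\subsection{Proof of (a)}
\begin{proof}
Let $u$ be any weak solution, and let $z_n$ be given by Lemma \ref{lem:rec} for
$w=u$. By \eqref{eq:Ev},
\[
 \Hh_u(v)=\E(v)-L(v)+\tfrac12\|u_0\|_{a(0)}^2,\qquad
 L(v):=\int_{Q_T}au\cdot\partial_tv+\int_\Omega a(0)u_0\cdot v(0).
\]

Step 1: We refine the Minty argument of \cite[Lemma 7.6]{S26} by keeping the
quadratic term. For $v\in\X$ and $0<s<1$,
\[
 \Hh_u((1-s)z_n+sv)=(1-s)\Hh_u(z_n)+s\Hh_u(v)-s(1-s)\E(v-z_n).
\]
Test \eqref{eq:weak} with $(1-s)z_n+sv$, use the convexity of $\hD$, let
$n\to\infty$ and divide by $s$. This gives
\begin{align*}
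 (1-s)\limsup_n\E(v-z_n)\leq{}&\Hh_u(v)+\hD(v)-\hD(u)\\
 &+\int_{Q_T}\rho\,(\B(u+s(v-u))-f)\cdot(v-u).
\end{align*}
Letting $s\to0$, we obtain $\limsup_n\E(v-z_n)\leq\J_u(v)$. So $\J_u\geq0$, and
Lemma \ref{lem:rec} implies $\J_u(z_k)\to0$. Taking $v=z_k$ shows that $(z_n)$
is a Cauchy sequence for the seminorm $\E^{1/2}$. Let $u(T)$ denote the limit
of $z_n(T)$ for $\|\cdot\|_{a(T)}$. Then $\E(z_n-u)\to0$, and
\begin{align}\label{eq:JE}
 \E(v-u)\leq\J_u(v)\qquad\text{for all }v\in\X .
\end{align}

Step 2: For $s\geq0$, $\J_u(sz_n)$ is a quadratic polynomial in $s$ with
leading coefficient $\E(z_n)$ and constant term $\J_u(0)$. Its value at $s=1$
tends to zero. Therefore
\[
 0\leq\lim_n\J_u(sz_n)=(1-s)\big(\J_u(0)-s\E(u)\big)\qquad\text{for all }s\geq0 .
\]
This forces $\J_u(0)=\E(u)$, which is \eqref{eq:Ew} at $t=T$.

Next, let $\E(\cdot,\cdot)$ be the bilinear form of $\E$. For $v\in\X$ and
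$s>0$, sublinearity of $\hD$ gives
\[
 0\leq\J_u(z_n+sv)\leq\J_u(z_n)
 +s\Big(2\E(z_n,v)-L(v)-\int_{Q_T}g\cdot v+\hD(v)\Big)+s^2\E(v).
\]
Let $n\to\infty$, divide by $s$ and let $s\to0$. We find that
$\ell(v):=L(v)+\int_{Q_T}g\cdot v-2\E(u,v)$ satisfies $\ell\leq\hD$. By Lemma
\ref{lem:HB}(a), $\ell(v)=\int_{Q_T}\rho\sigma:\eps(v)$ with $\sigma\in\K(P)$
a.e. This is \eqref{eq:Mw} at $t=T$. Now \eqref{eq:rel} with $v=z_n$ yields
\eqref{eq:flow}.

Step 3: Let $u_1,u_2$ be weak solutions for the two sets of data, with
corresponding $g_1,g_2$. Apply Lemma \ref{lem:rec} to $w=\frac12(u_1+u_2)$ with
the initial datum $\frac12(u_{0,1}+u_{0,2})$, and call the sequence $\tilde z_n$.
Each functional $\Hh$ being formed with its own initial datum, we have
\[
 \Hh_{u_1}(\tilde z_n)+\Hh_{u_2}(\tilde z_n)
 =2\Hh_w(\tilde z_n)+\tfrac14\|u_{0,1}-u_{0,2}\|_{a(0)}^2 .
\]
Add \eqref{eq:JE} for $u_1$ and $u_2$ with $v=\tilde z_n$, and let
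$n\to\infty$. The sum of the left sides is at least $\frac12\E(u_1-u_2)$, and
$2\hD(w)\leq\hD(u_1)+\hD(u_2)$. Hence
\[
 \E(u_1-u_2)\leq\tfrac12\|u_{0,1}-u_{0,2}\|_{a(0)}^2
 +\int_{Q_T}(g_1-g_2)\cdot(u_1-u_2).
\]
With \eqref{eq:mono} this is \eqref{eq:stab} at $t=T$. Uniqueness follows.

Step 4: Fix $t\in(0,T)$. Assumption \ref{ass:B} is inherited by subintervals.
Apply the existence theorem and Steps 1--2 on $[0,t]$, and call the resulting
stress $\sigma'$ and the terminal value $u^t$. Then do the same on $[t,T]$ with
initial datum $u^t$. By Lemma \ref{lem:add}, the concatenation satisfies
\eqref{eq:Mw} and \eqref{eq:Ew} at time $T$. By Lemma \ref{lem:rel} and Step 3,
its velocity is $u$. With $u(t):=u^t$ we therefore have \eqref{eq:Ew} and
\eqref{eq:stab} at time $t$, and \eqref{eq:Mw} at time $t$ with $\sigma'$ in
place of $\sigma$.

Test the momentum identities on $[0,T]$ and on $[0,t]$ with
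$v(s)\min(1,(t-s)^+/\eta)$ and let $\eta\to0$. Their difference shows that
$\int_{Q_t}\rho(\sigma-\sigma'):\eps(v)=0$, so \eqref{eq:Mw} holds with $\sigma$
for every $t$. The same limit shows, by Lebesgue's differentiation theorem,
that the new values of $m(t)u(t)$ agree with the original ones for a.e.\ $t$.
Thus $(u,\sigma)$ is a stress solution with \eqref{eq:E} for all $t$.
Independence of $\lambda$ follows from Lemma \ref{lem:rel} and uniqueness.

Finally, $\|\sqrt mu\|_2$ is continuous in time by \eqref{eq:E} and Lemma
\ref{lem:add}, and $mu$ is weakly continuous by \eqref{eq:M}. Every weak
cluster point of $\sqrt{m(t)}u(t)$ as $t\to t_0$ therefore agrees with
$\sqrt{m(t_0)}u(t_0)$ on $\{m(t_0)>0\}$ and does not exceed it in norm. So the
two coincide, and the convergence is strong.
\end{proof}

\subsection{Proof of (b)}
We take $\lambda=0$ and assume $0\in\Omega$. We first construct $P$ together
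with an approximate solution, and then compare true solutions with it.

\subsubsection{Passing to the next scale.}
Choose $\Phi\in C_c^\infty(0,1)$ such that $\varphi:=\Phi''$ has norm one in
$L^2(\R)$. The profiles
\[
 \varphi_1(y):=\sqrt2\,\varphi(2y),\qquad
 \varphi_2(y):=\varphi(2y)+\varphi(2y-1)
\]
also have norm one and are second derivatives of functions in
$C_c^\infty(0,1)$. Fix $i\in\{1,2\}$. Let $s\mapsto V(\cdot,s)$, $s\in[0,1]$, be
a smooth path in the unit sphere of
$\operatorname{span}(\varphi,\varphi_i)\subset L^2(\R)$, equal to $\varphi$ for
$s\leq\frac13$ and to $\varphi_i$ for $s\geq\frac23$. Primes on functions of
$(y,s)$ denote derivatives in $y$. Define $G$ and $F$, vanishing for $y\leq0$,
by
\[
 G''=-\partial_sV,\qquad F'=-V'G' .
\]
Then $G$ has compact support, and so has $F$, because
\[
 \int_\R V'G'\dd y=\int_\R V\partial_sV\dd y=0 .
\]
Thus $V,G,F$ are supported in a fixed compact interval $K\subset(0,1)$, and
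$F=G=0$ for $s\notin[\frac13,\frac23]$.

Fix $\psi,\beta_1,\beta_2\in C_c^\infty((0,1);[0,1])$ with $\psi=1$ on $K$,
$\beta_1=1$ on $[\frac13,\frac23]$ and $\beta_2=1$ on $\supp\beta_1$. For large
$N$ choose smooth $1$-periodic functions $W$ and $\chi$ such that
\begin{gather*}
 |W|\leq1,\qquad|W'|\leq CN^2,\qquad W'=1\text{ on }[N^{-2},1-N^{-2}],\\
 0\leq\chi\leq1,\qquad|\chi^{(k)}|\leq C_kN^{2k},\\
 \chi=0\text{ on }[-N^{-2},N^{-2}],\qquad
 \chi=1\text{ on }[2N^{-2},1-2N^{-2}] .
\end{gather*}
On $\R^2\times[0,1]$, with $V,G,F$ evaluated at $(y_1,s)$, define
\begin{align}\label{eq:block}
 \begin{split}
 \vartheta&:=N^4y_2-NG,\qquad d:=(1,N^{-3}G'),\\
 U&:=\big(N^{-3}F-N^{-4}\beta_2(s)W(\vartheta)V',\ V\big),\\
 S&:=-N^3\beta_1(s)\chi(\vartheta)\,d\otimes d,\\
 Z&:=(1+e^2)N^3\beta_1(s)\big(1-\psi(y_1)(1-\chi(\vartheta))\big).
 \end{split}
\end{align}
These are a velocity, a stress and a strength. The floes are the bands on which
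$\chi(\vartheta)>0$, and $S$ is a compression along them.

\begin{lemma}\label{lem:block}
For large $N$ we have $S\in\K(Z)$ and, with constants independent of $N$ and
$s$,
\begin{gather*}
 |U|\leq C,\qquad Z|\eps(U)|\leq C/N,\qquad
 |\nabla_{y,s}^kZ|\leq C_kN^{3+6k}\quad(k\geq0),\\
 \int_{(0,1)\times(-L,L)}|\partial_sU-\div S|^2\dd y\leq CL/N^2\quad(L\geq1).
\end{gather*}
For $y_1\notin\supp\psi$, the fields $U$, $\div S$ and $\nabla Z$ vanish. Near
$s=0$ and $s=1$ we have $S=0$ and $Z=0$, and $U$ equals $(0,\varphi(y_1))$ and
$(0,\varphi_i(y_1))$, respectively.
\end{lemma}
\begin{proof}
For a unit vector $n$ and $p\geq0$, the stress $-p\,n\otimes n$ has invariants
$-p/2$ and $p/2$. It lies in $\K(Z)$ exactly when $p\leq2Z/(1+e^2)$. Since
$|d|^2\leq2$ for large $N$ and $1-\psi(1-\chi)\geq\chi$, we get $S\in\K(Z)$.

We have $\div d=0$, $d\cdot\nabla\vartheta=0$ and
$(d\cdot\nabla)d=(0,N^{-3}G'')$. Hence $\div S=(0,\chi(\vartheta)\partial_sV)$,
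and
\[
 \partial_sU-\div S=\big(\partial_sU_1,\ (1-\chi(\vartheta))\partial_sV\big).
\]
The first component is $O(1/N)$, its largest term being
$N^{-3}\beta_2W'(\vartheta)V'\partial_sG$. The second is bounded and is
non-zero on at most a fraction $4N^{-2}$ of each period in $y_2$. This proves
the integral estimate.

If $y_1\notin K$, then $\eps(U)=0$. If $y_1\in K$ and $Z>0$, then $\beta_2=1$
and $W'(\vartheta)=1$. At such points
\begin{gather*}
 \partial_2U_1=-V'=-\partial_1U_2,\qquad\partial_2U_2=0,\\
 \partial_1U_1=N^{-3}(F'+G'V')-N^{-4}W(\vartheta)V''=-N^{-4}W(\vartheta)V'' .
\end{gather*}
So $Z|\eps(U)|\leq C/N$. The other claims are read off from \eqref{eq:block}.
\end{proof}

\subsubsection{The cascade.}
Define families $\mathcal I_j$ of dyadic intervals of length $\ell_j:=2^{-j}$,
starting from $\mathcal I_0=\{[0,1]\}$. If $j+1$ is a perfect square,
$\mathcal I_{j+1}$ consists of the left halves of the intervals in
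$\mathcal I_j$, and we put $i_j:=1$. Otherwise it consists of all halves, and
$i_j:=2$. The total length of $\mathcal I_j$ is $M_j^{-2}$, where
\[
 M_j:=2^{\lfloor\sqrt j\rfloor/2}.
\]
For a large integer $J$, to be fixed later, and $j\geq J$, set
\[
 k_j:=\frac1{j^2M_j},\qquad t_J:=0,\qquad t_{j+1}:=t_j+k_j,\qquad
 t_*:=\sum_{j\geq J}k_j\leq\frac2J .
\]
We assume $2t_*<T$. Constants below do not depend on $j$ or $J$.

For $t\in[t_j,t_{j+1}]$ and $x_1\in[c,c+\ell_j]\in\mathcal I_j$, take
\eqref{eq:block} with $i=i_j$ and $N=j^2$, and put
\[
 (\bar u,\bar\sigma,\bar P)(x,t):=
 \Big(M_jU,\ \frac{M_j\ell_j}{k_j}S,\ \frac{M_j\ell_j}{k_j}Z\Big)
 \Big(\frac{x_1-c}{\ell_j},\frac{x_2}{\ell_j},\frac{t-t_j}{k_j}\Big).
\]
For all other $x_1$, use the same formula with $V=F=G=\psi=0$. By Lemma
\ref{lem:block} and the choice of $\varphi_1,\varphi_2$, the pieces join
smoothly on $\R^2\times[0,t_*)$. For $t\in(t_*,2t_*]$ put
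\[
 (\bar u,\bar\sigma,\bar P)(t):=(-\bar u,\bar\sigma,\bar P)(2t_*-t).
\]
This reflection maps $\partial_t\bar u-\div\bar\sigma$ to itself. Let
$\bar P:=0$ for $t=t_*$ and for $t\geq2t_*$.

On $[t_j,t_{j+1}]$, the fields $\bar u$, $\div\bar\sigma$ and $\nabla\bar P$
are supported in a part of $\Omega$ of area at most $CM_j^{-2}$. Lemma
\ref{lem:block} gives $\bar\sigma\in\K(\bar P)$, $\|\bar u(t)\|_2\leq C$, and
\begin{align}\label{eq:err}
 \int_{t_j}^{t_{j+1}}\Big(\|\partial_t\bar u-\div\bar\sigma\|_2
 +\|\bar P\eps(\bar u)\|_1+\|\bar u\|_3^3\Big)\dd t
 \leq\frac CN+Ck_jM_j\leq\frac C{j^2}.
\end{align}
Since the supports shrink, $\bar u(t)\rightharpoonup0$ in $L^2$ as $t\to t_*$.

On the same time interval,
$|\partial_t^k\bar P|+\ell_j|\nabla\partial_t^k\bar P|
\leq C_k\ell_j(jM_j)^{c_k}$. The $C^{0,\alpha}$ norm of $\partial_t^k\bar P$ is
thus at most $C_k\ell_j^{1-\alpha}(jM_j)^{c_k}$, which is summable in $j$. So
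$\bar P\in C^\infty([0,T];C^{0,\alpha}(\bar\Omega))$ for all $\alpha<1$, and
$\bar P\leq C$. Also $|\nabla\bar P|\leq Cj^{20}M_j^2$, whence
\[
 \int_{t_j}^{t_{j+1}}\|\nabla\bar P\|_p^p\dd t\leq Cj^{20p-2}M_j^{2p-3}.
\]
This is summable for $p<3/2$.

The function $\|\eps(\bar u(t))\|_1$ is locally bounded on $[0,t_*)$. We can
therefore choose $p_0\in C^\infty(\R;[0,1])$, even about $t_*$ and vanishing
only there, with $\int_0^{t_*}p_0\|\eps(\bar u)\|_1\dd t\leq1/J$. The strength
\[
 P(x,t):=\bar P(x,t)+p_0(t)
\]
has all the regularity and positivity properties stated in (b).

The measure $|\bar u(x,t_j)|^2\dd x$ is the product of a probability measure in
$x_1$ with $\dd x_2$. The first factor gives equal mass to the intervals of
$\mathcal I_j$, and later generations preserve these masses. Hence
\begin{align}\label{eq:mu}
 |\bar u(x,t_j)|^2\dd x\overset{\ast}{\rightharpoonup}\mu=\mu_1\otimes\dd x_2,
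\end{align}
where $\mu_1$ is a probability measure that does not depend on $J$ and has $0$
in its support.

\subsubsection{Comparison with true solutions.}
On a compact time interval that avoids $t_*$ we have $P>0$, so part (a)
applies. The unique solution there has non-increasing $L^2$ norm by
\eqref{eq:E}, and any two solutions contract in $L^2$ by \eqref{eq:stab}.

\begin{lemma}\label{lem:comp}
Let $\zeta\in C_c^\infty(\Omega;[0,1])$. There is $\gamma_\zeta\geq0$ with
$\int_0^{2t_*}\gamma_\zeta\leq C_\zeta/J$ such that the following holds. If
$[s,t]\subset[0,2t_*]\setminus\{t_*\}$ and $u$ is a solution on $[s,t]$, then
\[
 \|u(t)-\zeta\bar u(t)\|_2^2\leq\|u(s)-\zeta\bar u(s)\|_2^2
 +(1+\|u(s)\|_2)\int_s^t\gamma_\zeta .
\]
\end{lemma}
\begin{proof}
Put $v:=\zeta\bar u$ and $\tau:=\zeta\bar\sigma\in\Sigma_{(s,t)}[P]$. By
\eqref{eq:rel} on $[s,t]$,
\[
 \tfrac12\|v-u\|_2^2\Big|_s^t=\int_s^t\!\!\int_\Omega
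 \Big((\partial_tv+\B(u))\cdot(v-u)+\sigma:\eps(v)\Big)-\D_{(s,t)}[P](u).
\]
The definition of $\D$ gives
\[
 \int_s^t\!\!\int_\Omega\div\tau\cdot(v-u)
 \leq\D_{(s,t)}[P](u)-\int_s^t\!\!\int_\Omega\tau:\eps(v).
\]
Moreover, $|\sigma-\tau|\leq2c_\K P$ and
$\B(u)\cdot(v-u)\leq\frac{c_o}3|v|^3+|f_c||u||v|$. Since $\|v\|_2\leq C$ and
$\|u\|_2\leq\|u(s)\|_2$, the inequality holds with
\[
 \gamma_\zeta:=C\big(\|\partial_tv-\div\tau\|_2+\|P\eps(v)\|_1+\|v\|_3^3+1\big).
\]
The terms containing $\nabla\zeta$ are $\bar\sigma\nabla\zeta$ and
$P\bar u\odot\nabla\zeta$, which are bounded in $L^2$ by $C_\zeta$. The bound on
$\int\gamma_\zeta$ thus follows from \eqref{eq:err}, the choice of $p_0$, and
$t_*\leq2/J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
Step 1: Fix $\zeta_0\in C_c^\infty(\Omega;[0,\frac12])$ with $\zeta_0(0)>0$, and
let $E:=\int\zeta_0^2\dd\mu>0$. Take $u_0:=\zeta_0\bar u(0)$. By \eqref{eq:mu},
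$\|u_0\|_2^2\to E$ as $J\to\infty$. Let $u$ be the solution on $[0,t_*)$. The
stress is bounded and $\|\B(u(t))\|_1$ is bounded, so by \eqref{eq:M} the weak
limit $u_*$ of $u(t)$ in $L^2$ as $t\uparrow t_*$ exists.

Lemma \ref{lem:comp} gives $\|u(t)-\zeta_0\bar u(t)\|_2^2\leq C/J$ for all
$t<t_*$. Since $\bar u(t)\rightharpoonup0$, we get $\|u_*\|_2^2\leq C/J$. By
\eqref{eq:mu}, $\lim_{t\uparrow t_*}\|u(t)\|_2\geq\sqrt E-\sqrt{C/J}$. We now fix
$J$ so large that the energy lost in the weak limit,
\[
 E_*:=\lim_{t\uparrow t_*}\|u(t)\|_2^2-\|u_*\|_2^2,
\]
satisfies $0<E_*<2E$.

Step 2: Let $\zeta\in C_c^\infty(\Omega;[0,1])$, $v:=\zeta\bar u$ and
$s_k:=2t_*-t_k\downarrow t_*$. Let $u^k$ be the solution on $[s_k,T]$ with
\[
 u^k(s_k)=u_*+v(s_k).
\]
These solutions are uniformly bounded in $L^2$. For $l>k$ set
$d_{kl}:=u^l(s_k)-u^k(s_k)$. In the rest of this step, limits are taken as
$k\to\infty$, uniformly in $l>k$. Lemma \ref{lem:comp} on $[s_l,s_k]$ gives
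\[
 \|u_*+d_{kl}\|_2^2=\|u^l(s_k)-v(s_k)\|_2^2\leq\|u_*\|_2^2+o(1).
\]
On the other hand,
\[
 d_{kl}=\big(u^l(s_k)-u^l(s_l)\big)+v(s_l)-v(s_k)\rightharpoonup0
 \quad\text{in }L^2 .
\]
Indeed, by \eqref{eq:M} the bracket tested against a fixed field in
$C_c^\infty(\Omega)^2$ is $O(s_k-t_*)$. Expanding the square above, we conclude
that $\|d_{kl}\|_2\to0$.

By contraction, $u^l$ converges in $C([s_k,T];L^2)$ for every $k$. The limit
$u^\zeta$ is a solution on each $[s_k,T]$, again by \eqref{eq:stab}, and
\begin{align}\label{eq:start}
 \|u^\zeta(s_k)-u_*-\zeta\bar u(s_k)\|_2\to0 .
\end{align}
In particular, by \eqref{eq:mu},
\begin{align}\label{eq:start2}
 u^\zeta(s_k)\rightharpoonup u_*,\qquad
 \|u^\zeta(s_k)\|_2^2\to\|u_*\|_2^2+\int\zeta^2\dd\mu .
\end{align}

Step 3: Suppose that $\int\zeta^2\dd\mu=E_*$. Extend $u^\zeta$ by $u$ for
$t<t_*$ and by $u_*$ at $t_*$. Concatenate the stresses given by (a) on the
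intervals $[t_k,t_{k+1}]$, $[s_{k+1},s_k]$ and $[s_J,T]$. The energy balances on
these intervals show that $u^\zeta\in L^3(Q_T)^2$ and, with Lemma
\ref{lem:add}, that $\D[P](u^\zeta)<\infty$.

Write \eqref{eq:M} and \eqref{eq:E} on $[0,t_k]$ and on $[s_k,t]$, and let
$k\to\infty$. By \eqref{eq:start2}, the weak limits from the two sides of $t_*$
agree, and so do the limits of the kinetic energy. Hence \eqref{eq:M} holds for
all $t$ and \eqref{eq:E} for all $t\neq t_*$. We have obtained a stress
solution on $[0,T]$.

Step 4: Let $\zeta_\kappa:=c_\kappa\exp(\kappa x_2)\zeta_0$, with $c_\kappa>0$
determined by $\int\zeta_\kappa^2\dd\mu=E_*$. Since $c_0<\sqrt2$, we have
$\zeta_\kappa\leq1$ for all small $|\kappa|$. For $\kappa\neq\kappa'$,
\eqref{eq:start} and \eqref{eq:mu} give
\[
 \|u^{\zeta_\kappa}(s_k)-u^{\zeta_{\kappa'}}(s_k)\|_2^2
 \to\int(\zeta_\kappa-\zeta_{\kappa'})^2\dd\mu>0,
\]
because $\mu=\mu_1\otimes\dd x_2$. Both velocities are continuous on $(t_*,T]$
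with values in $L^2$, so they differ on a set of positive measure. By Lemma
\ref{lem:rel}, all of them are weak solutions.
\end{proof}

\begin{remark}
The left side of \eqref{eq:weak} is concave in $u$. The mean of two distinct
velocities from (b) is therefore a weak solution. It violates \eqref{eq:E} at
$t=T$, since $\int|u|^3$ is strictly convex. Thus, for general continuous $P$,
a weak solution need not be the velocity of a stress solution.
\end{remark}

\section{Open problems}
Theorem \ref{th:main}(b) shows that (B1) cannot be weakened to a smaller
exponent. We have not decided whether (B2) and (B3) are necessary. The first is
used only for the stability of the projections $\Pi_i$, and the second only in
Step 2 of Lemma \ref{lem:small}. Uniqueness for $\nabla P\in L^{3/2}$ thus
remains open when the mass degenerates irregularly at $\Rr$, or when $\Rr$
meets a rough part of $\bar\Gamma_N$.

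The strength in the counterexample is not related to the mass by
\eqref{eq:law}. For continuous $A$ no such example exists under Assumption
\ref{ass:A}, but this relies on the growth condition in (A3), which excludes
new ice forming in open water. That case and the coupling with the balance laws
for $h$ and $A$ are not treated here.

\section{Appendix}
\subsection{Local projections onto rigid motions}
We use two facts on the space $BD$ of fields of bounded deformation. First, by
the trace theorem on Lipschitz domains \cite{B15}, the extension $\bar y$ by
zero of $y\in W^{1,1}(\Omega)^2$ lies in $BD(\R^2)$, with
\begin{align}\label{eq:ext}
 |\eps(\bar y)|(\R^2)\leq C(\|\eps(y)\|_1+\|y\|_1).
\end{align}
Second, for a disc $B$ of radius $r$ and $y\in BD(B)$ there is a rigid motion
$p$ with
\begin{align}\label{eq:KP}
 \|y-p\|_{L^1(B)}\leq Cr\,|\eps(y)|(B).
\end{align}
This is the Korn--Poincar\'e inequality \cite[Chapter II]{T85}.

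\begin{lemma}\label{lem:proj}
Assume (B2).
\begin{enumerate}
 \item[(a)] For $w\in L^3(Q_T)^2$,
 $\sum_i\int_0^T\int_{B_i\cap\Omega}|\Pi_iw-w|^3\to0$ as $r\to0$.
 \item[(b)] There are $C$ and $r_0$ such that, for $r<r_0$, a.e.\ $t$, all
 $v\in X$ and all $0\leq q\in W^{1,3/2}(\Omega)$,
 \[
  \int_\Omega q|\eps(T_rv)|\leq
  C\big(\|\eps(qv)\|_1+\|q\|_{W^{1,3/2}(\Omega)}\|v\|_3\big).
 \]
\end{enumerate}
\end{lemma}
\begin{proof}
Step 1: Let $\bar B_i\subset\Omega$ and normalise $\omega_i$ to have essential
supremum one on $B_i$. By (B2) its mean is bounded below. Rescaled to the unit
disc, such weights form a weak-$\ast$ compact set. Since $\phi>0$ there and a
non-zero rigid motion has at most one zero, compactness gives
$\int\phi_i\omega_i|p|^2\geq cr^2\|p\|_{L^\infty(B_i)}^2$ for all rigid $p$.
Taking $p=\Pi_iv$, we obtain
\begin{align}\label{eq:proj}
 \|\Pi_iv\|_{L^\infty(B_i)}+r\|\nabla\Pi_iv\|_{L^\infty(B_i)}
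 \leq Cr^{-2}\|v\|_{L^1(B_i\cap\Omega)} .
\end{align}
This is trivial for the remaining indices.

The discs have bounded overlap, so the sum in (a) is at most
$C\|w\|^3_{L^3(Q_T)}$. For $w\in C_c^\infty(Q_T)^2$ and small $r$ it is
$O(r^3)$, since $\Pi_i$ reproduces constants if $\bar B_i\subset\Omega$, and
$w=0$ on the other discs. Part (a) follows by density. From \eqref{eq:proj} we
also get
\begin{align}\label{eq:kernel}
 |\eps(T_rv)(x)|\leq Cr^{-3}\int_{B_{2r}(x)\cap\Omega}|v| .
\end{align}

Step 2: Let $y\in W^{1,1}(\Omega)^2$ and $B_j^*:=B_{4r}(x_j)$. We claim that
there is a rigid motion $p_j$ with $T_rp_j=p_j$ on $B_j\cap\Omega$ and
\[
 \|\bar y-p_j\|_{L^1(B_j^*)}\leq Cr\,|\eps(\bar y)|(B_j^*).
\]
If $\overline{B_{3r}(x_j)}\subset\Omega$, then $T_r$ reproduces every rigid
motion on $B_j$, and \eqref{eq:KP} applies. Otherwise $B_j^*\setminus\Omega$
contains a disc of radius $cr$, on which $\bar y=0$. The rigid motion from
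\eqref{eq:KP} then satisfies
$\|p\|_{L^1(B_j^*)}\leq C\|\bar y-p\|_{L^1(B_j^*)}$, so $p_j=0$ will do.

Apply \eqref{eq:kernel} to $y-p_j$ on $B_j\cap\Omega$, sum over $j$ and use
\eqref{eq:ext}. This gives
\begin{align}\label{eq:unw}
 \|\eps(T_ry)\|_1\leq C(\|\eps(y)\|_1+\|y\|_1).
\end{align}

Step 3: For fixed $x$, apply \eqref{eq:kernel} to the field $(q(x)-q)v$:
\[
 |q(x)\eps(T_rv)(x)-\eps(T_r(qv))(x)|
 \leq Cr^{-3}\int_{B_{2r}(x)\cap\Omega}|q(x)-q(x')||v(x')|\dd x' .
\]
Extend $q$ to $W^{1,3/2}(\R^2)$. Translations by less than $2r$ change it by at
most $Cr\|q\|_{W^{1,3/2}(\Omega)}$ in $L^{3/2}$. By H\"older's inequality, the
integral of the right side over $\Omega$ is at most
$C\|q\|_{W^{1,3/2}(\Omega)}\|v\|_3$. Together with \eqref{eq:unw} for $y=qv$,
this proves (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{B15} J.-F. Babadjian. Traces of functions of bounded deformation.
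\emph{Indiana Univ. Math. J.} 64 (2015), 1271--1290.
\bibitem{BDHH22} F. Brandt, K. Disser, R. Haller-Dintelmann and M. Hieber.
Rigorous analysis and dynamics of Hibler's sea ice model.
\emph{J. Nonlinear Sci.} 32 (2022), Paper No. 50.
\bibitem{BDG20} D. Breit, L. Diening and F. Gmeineder. On the trace operator
for functions of bounded $\mathbb A$-variation. \emph{Anal. PDE} 13 (2020),
559--594.
\bibitem{BGS21} M. Bul\'i\v{c}ek, P. Gwiazda and J. Skrzeczkowski. Parabolic
equations in Musielak--Orlicz spaces with discontinuous in time $N$-function.
\emph{J. Differential Equations} 290 (2021), 17--56.
\bibitem{DDM06} G. Dal Maso, A. DeSimone and M. G. Mora. Quasistatic evolution
problems for linearly elastic--perfectly plastic materials.
\emph{Arch. Ration. Mech. Anal.} 180 (2006), 237--291.
\bibitem{DGH25} R. Denk, F. Gmeineder and M. Hieber. On the singular limit in
Hibler's sea ice model. arXiv:2511.09327, 2025.
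\bibitem{D03} N. Depauw. Non unicit\'e des solutions born\'ees pour un champ de
vecteurs BV en dehors d'un hyperplan. \emph{C. R. Math. Acad. Sci. Paris} 337
(2003), 249--252.
\bibitem{DD25} S. Dingel and K. Disser. Global existence and uniqueness for
Hibler's visco-plastic sea-ice model. arXiv:2508.16537, 2025.
\bibitem{DL89} R. J. DiPerna and P.-L. Lions. Ordinary differential equations,
transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.
\bibitem{E25} T. Elenius. Characterizations and properties of solutions to
parabolic problems of linear growth. arXiv:2505.16747, 2025.
\bibitem{H79} W. D. Hibler. A dynamic thermodynamic sea ice model.
\emph{J. Phys. Oceanogr.} 9 (1979), 815--846.
\bibitem{KL26} I. Kukavica and Q. Lin. Local well-posedness of Hibler's
original sea-ice model. arXiv:2612.31709, 2026.
\bibitem{LTT22} X. Liu, M. Thomas and E. S. Titi. Well-posedness of Hibler's
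dynamical sea-ice model. \emph{J. Nonlinear Sci.} 32 (2022), Paper No. 49.
\bibitem{S26} H. Schneider. Weak solutions for the unregularised Hibler
momentum equation with degenerate coefficients. arXiv:2609.12925, 2026.
\bibitem{T85} R. Temam. \emph{Mathematical Problems in Plasticity}.
Gauthier-Villars, Paris, 1985.
\end{thebibliography}
\end{document}
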